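\documentclass[12pt,reqno]{amsart}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,microtype,hyperref}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\mubar}{\bar{\mu}}
\newcommand{\semi}{\mathsf{sc}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\convp}{\xrightarrow{p}}
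\newcommand{\convd}{\xrightarrow{d}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Sharp thresholds for hypergraph spectra]{Sharp sparsity thresholds for the spectra of Erd\H{o}s-R\'enyi hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the normalised adjacency matrix of an Erd\H{o}s-R\'enyi $r$-uniform hypergraph with $n$ vertices and average degree $d$, where $r/n \to c \in [0,1)$. We prove that its spectral distribution tends to the semi-circle law with variance $(1-c)^2$ if and only if $d/r \to \infty$, and that the convergence is then almost sure. The best earlier sufficient condition was $d/r^7 \to \infty$. For arbitrary independent hyperedge weights, we show that an explicit Lindeberg condition is necessary and sufficient. When $r \to \infty$ and $d \asymp r$, a Marchenko-Pastur law appears instead. We also determine the behaviour of the extreme eigenvalues throughout the range $d/r \to \infty$. The second eigenvalue sticks to the edge of the bulk exactly when $d/\log n$ is asymptotically at least $1/(\log 4 - 1)$. For fixed $r$, the Baik-Ben Arous-P\'ech\'e (BBP) transition at $r = 3$, previously stated for $d \gg n^{r-2}\log^4 n$, persists exactly down to $d = b_r \log n$, with an explicit constant $b_r$.
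\end{abstract}

\maketitle

\section{Introduction}
\subsection{Hypergraphs and associated matrices}
Let $\cE$ be the collection of all $r$-element subsets of $[n] := \{1, \ldots, n\}$. An \emph{$r$-uniform hypergraph} on $[n]$ is specified by a set $E \subseteq \cE$ of \emph{hyperedges}. Its \emph{adjacency matrix} $A$ has zero diagonal, and for $i \ne j$ the entry $A_{ij}$ counts the hyperedges containing both $i$ and $j$. If $\ba_e \in \{0,1\}^n$ is the indicator vector of $e$, then
\[
    A = \sum_{e \in E} Q_e, \qquad Q_e := \ba_e\ba_e^\top - \diag(\ba_e).
\]
We write $\deg(i)$ for the number of hyperedges containing $i$, and $D$ for the diagonal matrix of degrees. Thus $A = \Psi\Psi^\top - D$, where the \emph{incidence matrix} $\Psi$ has columns $\ba_e$, $e \in E$.

\subsection{Preliminaries on random matrices}
The eigenvalues of a symmetric $n \times n$ matrix $S$ are denoted by $\lambda_1(S) \ge \cdots \ge \lambda_n(S)$. Its \emph{Empirical Spectral Distribution} (ESD) is $\mu_S := n^{-1}\sum_i \delta_{\lambda_i(S)}$. For random $S$, the mean measure $\mubar_S := \bbE\mu_S$ is the \emph{Expected Empirical Spectral Distribution} (EESD). A weak limit of these measures is called a Limiting Spectral Distribution (LSD).

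We write $\nu_{\semi, s^2}$ for the semi-circle law with variance $s^2$, which is supported on $[-2s, 2s]$. For $y > 0$, let $\pi_y$ be the Marchenko-Pastur (or free Poisson) law
\[
    \pi_y(dx) = (1-y)_+\,\delta_0(dx) + \frac{\sqrt{(4y - (x-1-y)^2)_+}}{2\pi x}\,dx.
\]

\subsection{Note on notation}
All limits are taken as $n \to \infty$. We write $f \ll g$ for $f/g \to 0$ and $f \sim g$ for $f/g \to 1$. An event holds \emph{w.h.p.} if its probability tends to $1$. For $n \times n$ matrices, $\tr := n^{-1}\Tr$. The operator, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$, and $\preceq$ is the positive semidefinite order. The standard basis vectors are $\be_i$, the all-ones vector is $\bone$, and $J := \bone\bone^\top$.

\subsection{The random matrix model}
Throughout, $r = r_n \ge 2$ and $r/n \to c \in [0,1)$. Put $M = \binom{n}{r}$ and $N = \binom{n-2}{r-2}$. For each $n$, let $\bY = (Y_e)_{e \in \cE}$ be independent random variables with mean $0$ and variance $1$. Their laws may depend on $e$ and $n$. We study
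\[
    X_n \equiv X_n(\bY) := \frac{1}{\sqrt{nN}}\sum_{e \in \cE} Y_e Q_e.
\]
This is $n^{-1/2}$ times the \emph{Generalised Hypergraph Adjacency Matrix} (GHAM) introduced by Mukherjee, Pal and Talukdar \cite{MPT24}.

In the \emph{Erd\H{o}s-R\'enyi hypergraph}, the sets $e \in \cE$ belong to $E$ independently with probability $p = p_n$. The choice $Y_e = (\ind(e \in E) - p)/\sqrt{p(1-p)}$ gives
\[
    X_n = \frac{A - \bbE A}{\sigma}, \qquad \sigma^2 := nNp(1-p).
\]
Replacing $p$ by $1-p$ changes the law of $X_n$ to that of $-X_n$, so we always take $0 < p \le 1/2$. The average degree is $d := \binom{n-1}{r-1}p$.

The main theorem of \cite{MPT24} states that $\mubar_{X_n} \to \nu_{\semi,(1-c)^2}$ under a tail condition on the weights. For hypergraphs, that condition holds when $d/r^7 \to \infty$. The authors expect that the exponent $7$ is not optimal. They leave open the sparser regimes, as well as almost sure convergence in the full range of $r$. Our first result gives the exact condition.

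\begin{theorem}[LSD of the adjacency matrix]\label{thm:main}
For the Erd\H{o}s-R\'enyi hypergraph, $\mubar_{X_n}$ converges weakly to $\nu_{\semi,(1-c)^2}$ if and only if $d/r \to \infty$. In that case $\mu_{X_n}$ converges weakly almost surely to the same limit.
\end{theorem}

The ratio $d/r$ is the expected number of hyperedges divided by $n$. So the semi-circle law holds precisely when there are many more hyperedges than vertices. Theorem~\ref{thm:main} is a special case of a criterion for general weights (Theorem~\ref{thm:iff} and Corollary~\ref{cor:as}). The limits at and below the threshold are given in Theorem~\ref{thm:below}.

At the edge of the spectrum a second scale, $d \asymp \log n$, becomes relevant. The next statement is extracted from Theorem~\ref{thm:edge}, which identifies the limits in all cases.

\begin{theorem}[Edge eigenvalues]\label{thm:main_edge}
Consider the Erd\H{o}s-R\'enyi hypergraph with $d/r \to \infty$ and $d/\log n \to b \in (0,\infty]$.
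\begin{enumerate}
\item[(i)] $\lambda_2(X_n) \convp 2(1-c)$ if and only if $b \ge 1/(\log 4 - 1)$.
\item[(ii)] If $r \in \{2,3\}$, then $\lambda_1(X_n) \convp 2$ if and only if $b \ge 1/(\log 4 - 1)$.
\item[(iii)] If $r \ge 4$ is fixed, then $\lambda_1(X_n) \convp \sqrt{r-2} + \frac{1}{\sqrt{r-2}}$ if and only if
\[
    b \ge \frac{1}{(r-1)\log(r-1) - r + 2}.
\]
\end{enumerate}
\end{theorem}

The limits in (ii) and (iii) were found in \cite{MPT24} for Gaussian weights, and were transferred there to hypergraphs with $d \gg n^{r-2}\log^4 n$.

\subsection{Related works on hypergraph spectra}
The closest work after \cite{MPT24} is that of Avena, Bisi and Bordiga \cite{ABB26}, who extend the semi-circle law to non-uniform hypergraphs. In the uniform case their tail condition is the one in \cite{MPT24}, and their degree condition reads $d/r^9 \to \infty$. For fixed $r$ and bounded $d$, the LSD is that of a Galton-Watson hypertree, as shown by Adhikari and Parui \cite{AP25}; see also Bonnin and Imbert \cite{BI26}. For random \emph{regular} hypergraphs of small degree, Dumitriu and Zhu \cite{DZ21} found LSDs governed by the ratio $d/r$, and proved a sharp spectral gap when $d$ and $r$ are fixed.

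For the Erd\H{o}s-R\'enyi model with fixed $r$, Lu and Peng \cite{LP12} studied normalised Laplacians, and bounds of the correct order on $\|A - \bbE A\|$ are known at logarithmic degree \cite{DWZ21}. Stephan and Zhu \cite{SZ22} analysed the non-backtracking spectrum at bounded degree, and proved an Ihara-Bass formula for hypergraphs.

\subsection{Related works on sparse and dependent Hermitian matrices}
For $r = 2$ our results reduce to known ones. In that case Assumption~\ref{ass:L} below is Pastur's condition, whose necessity is discussed in \cite{Chi21}. The edge transition at $d = \log n/(\log 4 - 1)$ for graphs is due to Alt, Ducatez and Knowles \cite{ADK21} and to Tikhomirov and Youssef \cite{TY21}.

The matrix $X_n$ is a sum of independent matrices, of norm about $\sqrt{r/d}$ in the hypergraph case. The general comparison theorems of Brailovskaya and van Handel \cite{BvH24} and Tropp \cite{Tro26} locate the edge when this norm is below a negative power of $\log n$. In particular, \cite{BvH24} already covers $d \gg r\log^4 n$, once the factor $N^{-1/2}$ is kept in the bound on the summands. We use it in that range. Our contribution at the edge is the remaining range, where $d/r$ may diverge arbitrarily slowly.

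Several ideas in the proofs are borrowed. Sufficiency in Theorem~\ref{thm:iff} is Lindeberg's exchange method \cite{Cha05}, with the derivative bounds and the Gaussian decomposition of \cite{MPT24}. The gain there comes only from inserting those bounds directly into Taylor's formula. At the edge we combine the non-backtracking trace method of Benaych-Georges, Bordenave and Knowles \cite{BBK20} with Hoeffding's comparison of sampling with and without replacement \cite{Hoe63}. The separation of vertices of atypical degree follows the strategy of \cite{ADK21}.

\subsection{Organisation of the paper}
Section~\ref{sec:results} contains the full statements, and Section~\ref{sec:proofs} their proofs. The results that we quote from the literature are stated in Appendix~\ref{sec:aux}.

\section{Main results}\label{sec:results}
The first three subsections concern the bulk of the spectrum and the last one concerns the edge. From now on we abbreviate
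\[
    \nu := \nu_{\semi,(1-c)^2}, \qquad \kappa \equiv \kappa_n := \sqrt{M/n}.
\]
Note that $\kappa \to \infty$, since $M \ge \binom{n}{2}$ for large $n$.

\subsection{A criterion for the semi-circle law}
\begin{assumption}[A Lindeberg condition]\label{ass:L}
For every $\varepsilon > 0$,
\[
    \frac{1}{M}\sum_{e \in \cE}\bbE\big[Y_e^2\,\ind(|Y_e| > \varepsilon\kappa)\big] \to 0.
\]
\end{assumption}

\begin{theorem}[LSD of a GHAM]\label{thm:iff}
The following are equivalent.
\begin{enumerate}
\item[(a)] Assumption~\ref{ass:L} holds.
\item[(b)] $\mubar_{X_n} \to \nu$ weakly.
\item[(c)] $\mu_{X_n} \to \nu$ weakly in probability.
\end{enumerate}
\end{theorem}

The condition in \cite{MPT24} amounts to truncating at a level smaller by a factor of order $r^3$, and requiring the resulting average to be $o(r^{-2})$.

\begin{example}
Weights with a common law that does not depend on $n$ satisfy Assumption~\ref{ass:L}. No moment beyond the second is needed.
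\end{example}

\begin{example}[Dependence on sparsity]\label{exm:ER}
For the Erd\H{o}s-R\'enyi hypergraph, $|Y_e| \le p^{-1/2} = \kappa\sqrt{r/d}$. Hence Assumption~\ref{ass:L} holds if $d/r \to \infty$. If $d/r \le C$ along a subsequence, then the value $\sqrt{(1-p)/p}$ of $Y_e$ is at least $\kappa/\sqrt{2C}$ and contributes $1 - p \ge 1/2$ to the variance. So the assumption fails.
\end{example}

\subsection{Concentration of the ESD}
\begin{theorem}\label{thm:conc}
Let the $Y_e$ be independent, with variances at most $1$ and $|Y_e| \le K\kappa$, where $K \in (0,\infty]$. Put $\beta = \min\{r, 4K\}$. Let $f$ be $1$-Lipschitz with total variation at most $1$, and let $F = \int f\,d\mu_{X_n}$. Then $\Var(F) \le 8/n$, and for all $t > 0$,
\[
    \bbP(|F - \bbE F| \ge t) \le 2\exp\Big(-\frac{nt}{2\beta}\log\Big(1 + \frac{\beta t}{8}\Big)\Big).
\]
\end{theorem}

\begin{corollary}\label{cor:as}
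Suppose that $\mubar_{X_n}$ converges weakly to a probability measure $\mu$. Then $\mu_{X_n} \to \mu$ weakly in probability. The convergence is almost sure, however the matrices are coupled, if $c = 0$ or if
\begin{equation}\label{eq:summable}
    \sum_n\sum_{e \in \cE}\bbP\big(|Y_e| > \varepsilon n\kappa\big) < \infty \quad \text{for every } \varepsilon > 0.
\end{equation}
\end{corollary}

Condition \eqref{eq:summable} holds for hypergraphs whenever $d/r$ is bounded below. Theorem~\ref{thm:main} therefore follows from Theorem~\ref{thm:iff}, Example~\ref{exm:ER} and Corollary~\ref{cor:as}.

\begin{remark}
For $c > 0$, Assumption~\ref{ass:L} alone does not give almost sure convergence. Take $r = \lfloor n/2\rfloor$ and i.i.d. symmetric weights of variance $1$. Let $|Y_e|$ equal $10\sqrt{nN}$ with probability $(100\,nN\log n)^{-1}$, and a constant at most $1$ otherwise. Assumption~\ref{ass:L} holds. With probability of order $1/(n\log n)$ exactly one weight is large, and $X_n = X' \pm 10\,Q_e$ with $\tr X'^2 \le 4$. Since $Q_e$ has $r-1$ eigenvalues equal to $-1$, Lemma~\ref{lem:pert} then gives $\mu_{X_n}([-2,2]) \le 0.6$ for large $n$. If the $X_n$ are independent, this happens infinitely often almost surely.
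\end{remark}

\subsection{LSDs at and below the threshold}
\begin{theorem}\label{thm:below}
Consider the Erd\H{o}s-R\'enyi hypergraph.
\begin{enumerate}
\item[(i)] If $r \to \infty$ and $d/r \to y \in (0,\infty)$, then $\mu_{X_n}$ converges weakly almost surely to the image of $\pi_y$ under the map $x \mapsto (1-c)(x-y)/\sqrt{y}$.
\item[(ii)] If $d/r \to 0$, then $\mubar_{X_n} \to \delta_0$. If in addition $d \to \infty$, the EESD of $(A + dI)/\sqrt{d}$ tends to the standard Gaussian law. If instead $d$ has a finite limit, the EESD of $-A$ tends to the Poisson law with that mean.
\end{enumerate}
\end{theorem}

Up to passing to subsequences, the only case not covered by Theorems~\ref{thm:main} and \ref{thm:below} is that of fixed $r$ and $d \to d_\infty \in (0,\infty)$, which is treated in \cite{AP25}.

\subsection{Asymptotics for the edge eigenvalues}
Let $\varphi(\alpha) = \alpha\log\alpha - \alpha + 1$. For $b \in (0,\infty)$, let $\alpha_b > 1$ solve $b\,\varphi(\alpha_b) = 1$, and set $\alpha_0 = \infty$, $\alpha_\infty = 1$. When $d \sim b\log n$, the largest degree is about $\alpha_b d$. Define
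\[
    \Lambda(\alpha) := \begin{cases} 2 & \text{if } \alpha \le 2, \\ \alpha/\sqrt{\alpha-1} & \text{if } \alpha > 2. \end{cases}
\]

\begin{theorem}\label{thm:edge}
Consider the Erd\H{o}s-R\'enyi hypergraph with $d/r \to \infty$ and $d/\log n \to b \in [0,\infty]$. If $b = 0$, then $\|X_n\| \convp \infty$. If $b > 0$, put $\Lambda_* = (1-c)\Lambda(\alpha_b)$. Then the following hold.
\begin{enumerate}
\item[(i)] For each fixed $k \ge 2$, $\lambda_k(X_n) \convp \Lambda_*$ and $\lambda_{n+1-k}(X_n) \convp -\Lambda_*$.
\item[(ii)] If $r$ is fixed, then $\lambda_1(X_n)$ and $-\lambda_n(X_n)$ both converge in probability to $\Lambda(\max\{r-1, \alpha_b\})$.
\item[(iii)] If $r \to \infty$, then, with $\zeta$ a standard Gaussian,
\[
    \frac{\lambda_1(X_n)}{\sqrt r} \convd \frac{\sqrt c}{2}\zeta + \sqrt{\frac{c}{4}\zeta^2 + 1 - c}, \qquad
    \frac{\lambda_n(X_n)}{\sqrt r} \convd \frac{\sqrt c}{2}\zeta - \sqrt{\frac{c}{4}\zeta^2 + 1 - c}.
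\]
\item[(iv)] For the uncentred adjacency matrix,
\[
    \frac{\lambda_2(A) + Np}{\sigma} \convp \Lambda_*, \qquad \frac{\lambda_n(A) + Np}{\sigma} \convp -\Lambda_*.
\]
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main_edge} follows, because $\alpha_b \le \alpha$ if and only if $b \ge 1/\varphi(\alpha)$, and $\Lambda(r-1) = \sqrt{r-2} + 1/\sqrt{r-2}$ for $r \ge 3$.

\begin{remark}
In part (ii), the constant vector plays the same role as a vertex of degree $(r-1)d$. This explains the location of the BBP transition: $r - 1$ exceeds the critical value $2$ exactly when $r \ge 4$. Part (iv) shows that the two resulting outliers are an effect of centring. We do not treat the extreme eigenvalues when $d = O(r)$, nor the Laplacian matrices considered in \cite{MPT24}.
\end{remark}

\section{Proofs}\label{sec:proofs}
\subsection{Basic identities}
Let $q = r/n$, $\bu = \bone/\sqrt n$ and $P = I - \bu\bu^\top$. We drop the subscript of $X_n$ and put
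\[
    B_e = (nN)^{-1/2}Q_e, \qquad \tB_e = PB_eP, \qquad \tX = PXP, \qquad \bb_e = P\ba_e.
\]
The non-zero eigenvalues of $Q_e$ are $r-1$ (once) and $-1$ ($r-1$ times). Since $Mr(r-1) = n(n-1)N$,
\begin{equation}\label{eq:norms}
    \|B_e\| \le \|B_e\|_F \le \kappa^{-1}, \qquad \|B_e\|_* \le 2\kappa^{-1}, \qquad \rank B_e = r.
\end{equation}
Direct calculation gives the first two identities below, and they imply the inequality:
\begin{equation}\label{eq:b}
    \|\bb_e\|^2 = r(1-q), \qquad \bb_e^\top Q_e\bb_e = r(r-1)(1-q)^2, \qquad \|\tB_e\| \ge \frac{1-q}{2\kappa}.
\end{equation}
From $\|PQ_eP\|_F^2 = \|Q_e\|_F^2 - 2\|Q_e\bu\|^2 + (\bu^\top Q_e\bu)^2$ we obtain
\begin{equation}\label{eq:second}
    \bbE\tr\tX^2 = \sum_e\tr\tB_e^2 = \frac{n-1}{n}\Big(1 - \frac{2(r-1)}{n} + \frac{r(r-1)}{n^2}\Big) \to (1-c)^2, \qquad \sum_e\tB_e^2 \preceq I.
\end{equation}
For the last claim, $\sum_e\tB_e^2$ commutes with all permutation matrices and annihilates $\bu$. So it is a multiple of $P$, and its trace is at most $n-1$.

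For the Erd\H{o}s-R\'enyi hypergraph we have $\bbE A = Np(J - I)$ and
\begin{equation}\label{eq:ER}
    \frac{Mp}{n} = \frac{d}{r}, \qquad Np = \frac{r-1}{n-1}\,d, \qquad \sigma^2 = \frac{n}{n-1}(r-1)d(1-p), \qquad \sigma\tX = P(A + NpI)P.
\end{equation}

Let $\bg = (g_e)$ be i.i.d. standard Gaussians. The following decomposition is from the proof of \cite[Theorem~2.2]{MPT24}, and is verified by comparing covariances.

\begin{lemma}\label{lem:gauss}
Let $\gamma_n = \frac{r-2}{n-2}$, $\rho_n = \gamma_n\frac{r-3}{n-3}$ and $\theta_n = \sqrt{1 - 2\gamma_n + \rho_n}$. Then $X(\bg)$ has the law of $n^{-1/2}(H - \diag H)$, where
\[
    H = \sqrt{\rho_n}\,UJ + \sqrt{\gamma_n - \rho_n}\,(\bV\bone^\top + \bone\bV^\top) + \theta_nZ.
\]
Here $U$, $\bV$ and $Z$ are independent, $U$ and $\bV$ are standard Gaussian, and $Z$ is a GOE matrix with off-diagonal variance $1$.
\end{lemma}

We have $\theta_n \to 1-c$ and $\Var(H_{ii}) \le 2$. Hence, in this representation,
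\begin{equation}\label{eq:gauss}
    \tX(\bg) = \theta_nn^{-1/2}PZP + o_P(1) \quad \text{in operator norm}.
\end{equation}
Consequently $\|\tX(\bg)\| \convp 2(1-c)$, and the EESDs of $\tX(\bg)$ and $X(\bg)$ tend to $\nu$. Here and below we use that $\rank(X - \tX) \le 2$.

\subsection{Proofs of Theorem~\ref{thm:conc} and Corollary~\ref{cor:as}}
\begin{proof}[Proof of Theorem~\ref{thm:conc}]
By Lemma~\ref{lem:pert} and \eqref{eq:norms}, changing $Y_e$ to $Y_e'$ changes $F$ by at most
\[
    n^{-1}\min\{r,\ 2|Y_e - Y_e'|/\kappa\}.
\]
Reveal the weights one at a time. The increments of the Doob martingale of $F$ are bounded by $\beta/n$, and their conditional variances by $8/(n\kappa)^2$. These variance bounds add up to $8/n$. Now apply Lemma~\ref{lem:freedman}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:as}]
Countably many functions $f$ as in Theorem~\ref{thm:conc} determine weak convergence to $\mu$. The variance bound gives convergence in probability. Fix $t > 0$. The tail bound is increasing in $\beta$, so if $\beta \le tn/4$ it is at most $2(1 + t^2n/32)^{-2}$, which is summable. This settles the case $c = 0$.

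Under \eqref{eq:summable}, replace $Y_e$ by $Y_e\ind(|Y_e| \le tn\kappa/16)$. Almost surely this alters only finitely many of the matrices, and it changes $\bbE F$ by $o(1)$. The new weights have $\beta \le tn/4$, so the same bound applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:iff}}
The equivalence of (b) and (c) follows from Corollary~\ref{cor:as} and bounded convergence.

\begin{proof}[Proof that (a) implies (b)]
Fix $z$ with $v = \Im z > 0$. Let $R = (X(\bx) - z)^{-1}$ and $F(\bx) = \tr R$. Since $\|R\| \le 1/v$ and $n\kappa^2 = M$, the bounds \eqref{eq:norms} give
\[
    |\partial_e^2F| = 2|\tr (RB_e)^2R| \le \frac{2}{v^3M}, \qquad |\partial_e^3F| = 6|\tr (RB_e)^3R| \le \frac{6}{v^4M\kappa}.
\]
So the second-order Taylor polynomial of $F$ in $x_e$ at $0$ has error at most $C_vM^{-1}x_e^2\min\{1, |x_e|/\kappa\}$. Replace the $Y_e$ by the $g_e$ one at a time. The Taylor polynomials have equal expectations, and therefore
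\[
    |\bbE F(\bY) - \bbE F(\bg)| \le C_v\Big(\varepsilon + \frac1M\sum_e\bbE\big[Y_e^2\ind(|Y_e| > \varepsilon\kappa)\big] + \frac{2}{\kappa}\Big)
\]
for every $\varepsilon > 0$. Thus the Stieltjes transforms of $\mubar_{X(\bY)}$ and $\mubar_{X(\bg)}$ have the same limit.
\end{proof}

\begin{proof}[Proof that (b) implies (a)]
By (b) we have $\mubar_{\tX} \to \nu$, and by \eqref{eq:second} the second moments converge as well. Hence
\begin{equation}\label{eq:UI}
    \bbE\tr f(\tX) \to \int f\,d\nu \quad \text{for every continuous $f$ with } f(x) = O(1 + x^2).
\end{equation}

Fix $K > 1$. By the Skorokhod embedding, we may assume that $Y_e = W_e(\tau_e)$, for independent Brownian motions $W_e$ and stopping times $\tau_e$ of $W_e$ with $\bbE\tau_e = 1$. Let $Y_e'$ be the value of $W_e$ at the minimum of $\tau_e$ and the exit time from $(-K\kappa, K\kappa)$. Put $Y_e'' = Y_e - Y_e'$. By optional stopping and Chebyshev's inequality,
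\[
    |Y_e'| \le K\kappa, \qquad \bbE[Y_e \mid Y_e'] = Y_e', \qquad \bbP(Y_e'' \ne 0) \le (K\kappa)^{-2}.
\]
Let $t_e = \bbE Y_e'^2$ and $\delta_n = M^{-1}\sum_e(1 - t_e)$. Note that $\bbE Y_eY_e'' = \bbE Y_e''^2 = 1 - t_e$.

\emph{Step 1: little variance lies above the truncation level.} Let $S = (nN)^{-1/2}\sum_eY_e''\bb_e\bb_e^\top$. By independence and \eqref{eq:b},
\[
    \bbE\tr\tX S = \frac{n-1}{n}(1-q)^2\delta_n, \qquad \bbE\tr S^2 \le 2\delta_n, \qquad \bbE\rank S \le \frac{n}{K^2}.
\]
Let $\psi(x)$ be the point of $[-2,2]$ nearest to $x$. By \eqref{eq:UI}, $\bbE\tr(\tX - \psi(\tX))^2 \to 0$. Also
\[
    |\tr\psi(\tX)S| \le \frac2n\|S\|_* \le 2\Big(\frac{\rank S}{n}\Big)^{1/2}(\tr S^2)^{1/2}.
\]
The Cauchy-Schwarz inequality now gives $\bbE\tr\tX S \le (2/K + o(1))\sqrt{2\delta_n}$. Therefore
\begin{equation}\label{eq:delta}
    \limsup_n\delta_n \le \frac{8}{(1-c)^4K^2}.
\end{equation}

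\emph{Step 2: an upper bound on the fourth moment.} Let $\tX' = \tX(\bY')$. Its summands have norm at most $K$. By Lemma~\ref{lem:matrix}(i) and \eqref{eq:second}, $\bbE\tr\tX'^6 \le CK^4$. For $T \ge 2$, let $f_T(x)$ equal $x^4$ for $|x| \le T$, and $4T^3|x| - 3T^4$ otherwise. This function is convex, and $x^4 \le f_T(x) + x^6/T^2$. Since $\tX' = \bbE[\tX \mid \bY']$ and $\tr f_T(\cdot)$ is convex, Jensen's inequality gives
\[
    \bbE\tr\tX'^4 \le \bbE\tr f_T(\tX) + CK^4/T^2.
\]
Using \eqref{eq:UI} and then letting $T \to \infty$, we get $\limsup_n\bbE\tr\tX'^4 \le \int x^4\,d\nu$.

\emph{Step 3: comparison with Gaussian weights.} Let $g_e' = \sqrt{t_e}\,g_e$. Then $\bbE\tr(\tX(\bg) - \tX(\bg'))^2 \le \delta_n$. Applying Lemma~\ref{lem:pert} to the $32$-Lipschitz function $\min\{x^4, 16\}$ yields
\[
    \bbE\tr\tX(\bg')^4 \ge \int x^4\,d\nu - 32\sqrt{\delta_n} - o(1).
\]
On the other hand, expanding the fourth powers gives the identity
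\[
    \bbE\tr\tX'^4 - \bbE\tr\tX(\bg')^4 = \sum_e(\bbE Y_e'^4 - 3t_e^2)\tr\tB_e^4.
\]
By \eqref{eq:norms} and \eqref{eq:b}, $(1-q)^4/16 \le M\kappa^2\tr\tB_e^4 \le 1$. Together with Step 2, this shows that
\begin{equation}\label{eq:fourth}
    \frac{1}{M\kappa^2}\sum_e\bbE Y_e'^4 \le C\sqrt{\delta_n} + o(1),
\end{equation}
where $C$ depends only on $c$. Finally,
\[
    Y_e^2\ind(|Y_e| > 2\varepsilon\kappa) \le 4Y_e''^2 + 4Y_e'^4/(\varepsilon\kappa)^2.
\]
Average over $e$, apply \eqref{eq:delta} and \eqref{eq:fourth}, and let $K \to \infty$. This proves (a).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:below}}\label{sec:coupling}
From here on we consider only the Erd\H{o}s-R\'enyi hypergraph, and write $m = |E|$. When $Mp \to \infty$ we have $m/(Mp) \convp 1$. So we may condition on $m$ and regard it as a deterministic sequence with $m \sim Mp$. The set $E$ is then a uniformly random $m$-element subset of $\cE$.

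The following coupling will be used twice. Suppose that $r \to \infty$ and $m \le 2n\log^5 n$. Then $m^2/M \to 0$. Hence, up to an event of vanishing probability, the columns $\ba_1, \ldots, \ba_m$ of $\Psi$ may be taken to be i.i.d. Generate $\ba_\ell$ as the indicator of the first $r$ elements in a uniformly random ordering of $[n]$. Let $\ba_\ell'$ be the indicator of the first $r_\ell$ elements, where $r_\ell$ is an independent $\mathrm{Bin}(n,q)$ variable. Then $\ba_\ell'$ has i.i.d. $\mathrm{Ber}(q)$ entries, and
\begin{equation}\label{eq:coupling}
    \|\ba_\ell - \ba_\ell'\|^2 = |r_\ell - r|, \qquad \bbE|r_\ell - r| \le \sqrt r.
\end{equation}
Let $\Psi'$ be the matrix with columns $\ba_\ell' - q\bone$.

\begin{proof}[Proof of Theorem~\ref{thm:below}]
(i) Here $m/n \to y$. The entries of $\Psi'/\sqrt{q(1-q)}$ are i.i.d., standardised, and bounded by $O(\sqrt{n/r}) = o(\sqrt n)$. By Lemma~\ref{lem:MP}(i), the ESD of $\Psi'\Psi'^\top/(r(1-q))$ tends to $\pi_y$. By \eqref{eq:coupling}, $\Psi - \Psi'$ is a rank-one matrix plus a matrix whose expected squared Frobenius norm is at most $m\sqrt r = o(nr)$. Lemma~\ref{lem:pert}, applied to singular values, shows that the ESD of $\Psi\Psi^\top/(r(1-q))$ also tends to $\pi_y$ in probability. Now
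\[
    \sigma X = \Psi\Psi^\top - (d - Np)I - (D - dI) - NpJ.
\]
The last term has rank one, and $\bbE\tr(D - dI)^2 \le d = o(\sigma^2)$. Since $\sigma \sim r\sqrt y$ and $d - Np \sim (1-c)yr$, the claimed limit holds in probability. It holds almost surely by Corollary~\ref{cor:as}.

(ii) The matrix $A + D = \Psi\Psi^\top$ has rank at most $m$, and $\bbE m/n = d/r \to 0$. So the Kolmogorov distance between $\mubar_A$ and the law of $-\deg(1)$ tends to $0$. As $\deg(1)$ is binomial with mean $d$ and $p \to 0$, the claims about $A$ follow. In the same way, $\mubar_X$ is asymptotically the law of $(Np - \deg(1))/\sigma$. This variable has $L^1$ norm at most $2d/\sigma \to 0$.
\end{proof}

\subsection{A quadratic form bound}
In the rest of Section~\ref{sec:proofs} we assume that $d/r \to \infty$ and $d/\log n \to b$. If $b > 0$, Bernstein's inequality shows that, for some constant $C$, w.h.p.
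\begin{equation}\label{eq:degrees}
    \|D - dI\| \le C\sqrt{d\log n}.
\end{equation}
The following estimate is the main step towards Theorem~\ref{thm:edge}.

\begin{proposition}\label{prop:quad}
Suppose that $b > 0$ and $d \le r\log^5 n$. For every $\eta > 0$, w.h.p.
\[
    \pm\tX \preceq (1+\eta)I + d^{-1}PDP.
\]
\end{proposition}

We first prove such a bound in a model where vertices are sampled with replacement, and then transfer it by convexity. Condition on $m \sim Mp$ as before, and put
\[
    d_0 = mr/n, \qquad \sigma_0^2 = (r-1)d_0, \qquad \epsilon^2 = (r-1)/d_0.
\]
Since $p \to 0$, we have $d_0 \sim d$, $\sigma_0 \sim \sigma$ and $\epsilon \to 0$.

Let $i_h$, for $h = (\ell, j) \in [m] \times [r]$, be i.i.d. uniform elements of $[n]$. We call $\ell$ the \emph{label} of the index $h$. Let $\sW$ be the $n \times mr$ matrix with columns $P\be_{i_h}$, and define the $mr \times mr$ matrices
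\[
    \sG = \sW^\top\sW - (1 - 1/n)I, \qquad \sK_{hh'} = \ind(h \ne h' \text{ have the same label}).
\]
Thus $\sG_{hh} = 0$, and $\sG_{hh'} = \ind(i_h = i_{h'}) - 1/n$ for $h \ne h'$. The product $\sG\sK$ is a centred non-backtracking matrix. Denote its spectral radius by $\varrho$.

\begin{lemma}\label{lem:NB}
For every $\eta > 0$ and all large $n$, $\bbP(\varrho \ge (1+\eta)\sigma_0) \le n^{-5}$.
\end{lemma}

\begin{proof}
Fix $L > 0$, and let $k = \lceil L\log n\rceil$. The matrix $\sT = (\sK\sG)^{k-1}\sK$ is symmetric, and $(\sG\sK)^k = \sG\sT$. Since $\|\sG\| \le mr \le n^3$, we have $\varrho^{2k} \le n^6\|\sT\|_F^2$. We shall prove that, for large $n$,
\begin{equation}\label{eq:trace}
    \bbE\|\sT\|_F^2 \le n^2\sigma_0^{2k}.
\end{equation}
The lemma then follows from Markov's inequality, on taking $L$ large.

\emph{Step 1: expansion.} Call $(h_1, \ldots, h_{2k})$ \emph{admissible} if consecutive indices are distinct and $h_{2t-1}$, $h_{2t}$ have the same label for every $t$. Its weight is $\prod_{t=1}^{k-1}\sG_{h_{2t}h_{2t+1}}$. Then $\|\sT\|_F^2$ is the sum of the products of the weights, over all pairs of admissible sequences with the same first index and the same last index.

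Fix such a pair. Let $\Gamma$ be the multigraph on the indices that occur in it, with one edge $hh'$ for each factor $\sG_{hh'}$. Suppose that $\Gamma$ has $f$ vertices, $f'$ edges and $v$ connected components. With $\omega = e^{2\pi\sqrt{-1}/n}$,
\[
    \sG_{hh'} = \frac1n\sum_{x \in \mathbb{Z}_n \setminus \{0\}}\omega^{x(i_h - i_{h'})}.
\]
Averaging over the $i_h$ shows that the expected product of the weights is $n^{-f'}$ times the number of nowhere-zero $\mathbb{Z}_n$-flows on $\Gamma$. There are $n^{f'-f+v}$ flows in all, so this expectation lies in $[0, n^{v-f}]$. It vanishes if $\Gamma$ has a vertex of degree one. An index that occurs only once in the pair is neither first nor last, and is such a vertex. So we may assume that every index occurs at least twice. In particular $f \le 2k$.

\emph{Step 2: shapes.} Form a bipartite multigraph $\cG$ as follows. Its nodes are the $s$ labels that occur and the $v$ components of $\Gamma$. Each of the $f$ indices is an edge, joining its label to its component. The two sequences become two walks of length $2k$ on $\cG$, with the same starting node and the same final node. Neither walk uses an edge twice in succession, and together they traverse every edge at least twice. We call the isomorphism class of $\cG$, together with these walks, the \emph{shape} of the pair. Put
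\[
    \chi = f - s - v + 1, \qquad \Delta = 2k - 2s.
\]
As $\cG$ is connected, $0 \le \chi \le 2k-1$. The walks pay $2k$ visits to label nodes in total. A label node has degree at least $2$, and the number of visits to it is at least its degree. Hence
\begin{equation}\label{eq:visits}
    \Delta = \sum_{\text{label nodes}}(\text{number of visits} - 2)
\end{equation}
is a sum of non-negative terms.

A given shape arises from at most $m^sr^s(r-1)^{f-s}$ pairs. Since $f \le 2k$, its contribution to $\bbE\|\sT\|_F^2$ is at most
\begin{equation}\label{eq:weight}
    m^sr^s(r-1)^{f-s}n^{v-f} = n^{1-\chi}d_0^s(r-1)^{f-s} \le n^{1-\chi}\epsilon^\Delta\sigma_0^{2k}.
\end{equation}

\emph{Step 3: counting shapes with given $\chi$ and $\Delta$.} Only the starting and final nodes can have degree one, and $\sum(\text{degree} - 2) = 2\chi - 2$ over the nodes of $\cG$. Call a node \emph{branching} if its degree is at least $3$. It follows that there are at most $2\chi$ branching nodes, that their degrees add up to at most $6\chi$, and that every degree is at most $2\chi + 2 \le 4k$.

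Suppress all nodes other than the branching, starting and final ones. This leaves at most $2\chi + 2$ nodes and at most $3\chi + 1$ edges, each edge standing for a path of length at most $2k$. Listing the endpoints and length of each path, we find at most $(3\chi+1)(4k)^{9\chi+3} \le (4k)^{10\chi+4}$ possibilities for $\cG$ with its starting node.

Given $\cG$, a walk has a choice only at its first step and when it leaves a branching node. A branching label node has $j \ge 3$ visits, and $j \le 3(j-2)$. By \eqref{eq:visits}, there are at most $3\Delta$ visits to such nodes. A step out of a branching component node leads to one of at most $6\chi$ label nodes. By \eqref{eq:visits} again, there are at most $12\chi + \Delta$ such steps. So the two walks are determined by at most $4\Delta + 12\chi + 2$ choices, each among at most $2\chi + 2$ edges. The number of shapes is therefore at most $(4k)^{22\chi+6}(2\chi+2)^{4\Delta}$.

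\emph{Step 4: summation.} For large $n$ we have $(4k)^{22} \le \sqrt n$. By \eqref{eq:weight},
\[
    \bbE\|\sT\|_F^2 \le n(4k)^6\sigma_0^{2k}\sum_{\chi=0}^{2k}\sum_{\Delta=0}^{2k}n^{-\chi/2}\big((2\chi+2)^4\epsilon\big)^\Delta.
\]
Choose $\chi_0$, depending only on $L$, so that $16L\log(2\chi+2) \le \chi/2$ for all $\chi \ge \chi_0$. For these $\chi$ we have $(2\chi+2)^{8k} \le n^{\chi/2}$. For $\chi < \chi_0$ we have $(2\chi+2)^4\epsilon \le 1$ when $n$ is large. Thus every term of the double sum is at most $1$, and \eqref{eq:trace} follows.
\end{proof}

The next lemma is a version of the Ihara-Bass formula.

\begin{lemma}\label{lem:IB}
If $t$ is real and $|t|\max\{\varrho, r\} < 1$, then
\[
    t\,\sW\sK\sW^\top \preceq (1 + |t|r)I + t^2(r-1)\sW\sW^\top.
\]
\end{lemma}

\begin{proof}
Put $\tau = (1 - 1/n)t$. The eigenvalues of $\sK$ are $r-1$ and $-1$. Hence $I + \tau\sK$ is invertible and
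\[
    \sK(I + \tau\sK)^{-1} = \frac{\sK - \tau(r-1)I}{(1-\tau)(1 + \tau(r-1))}.
\]
By Sylvester's determinant identity,
\[
    \det(I - t\sG\sK) = \det(I + \tau\sK)\det\big(I - t\sW\sK(I + \tau\sK)^{-1}\sW^\top\big).
\]
The left side does not vanish on the stated interval. So the symmetric matrix in the last determinant is non-singular there. It equals $I$ at $t = 0$, and is therefore positive definite on the whole interval. Multiply it by $(1-\tau)(1 + \tau(r-1))$, which lies in $(0, 1 + |t|r]$, and use $t\tau \le t^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quad}]
For symmetric matrices $S$ and $S'$, let
\[
    \Phi(S, S') = \max\{\lambda_1(S - S'),\ \lambda_1(-S - S')\}.
\]
This is a convex function of the pair $(S, S')$. Put $\Phi_0 = \Phi(\sW\sK\sW^\top/\sigma_0,\ \sW\sW^\top/d_0)$. Apply Lemmas~\ref{lem:NB} and \ref{lem:IB} with $t = \pm((1+\eta)\sigma_0)^{-1}$. As $r/\sigma_0 \to 0$, we get $\Phi_0 \le 1 + 2\eta$ with probability at least $1 - n^{-5}$. Also $\Phi_0 \le mr^2 \le n^4$ always. Hence
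\begin{equation}\label{eq:Phi}
    \bbE(\Phi_0 - 1 - 2\eta)_+ \to 0.
\end{equation}

We now couple this model with the hypergraph. Independently for each $\ell$, let $e_\ell$ be a uniformly random $r$-set containing $\{i_{\ell,1}, \ldots, i_{\ell,r}\}$. Then let $E$ be a uniformly random $m$-element subset of $\cE$ containing $\{e_1, \ldots, e_m\}$. By symmetry, the $e_\ell$ are i.i.d. uniform, $E$ is uniform, and given $E$ each $e_\ell$ is uniform on $E$. Given $e_\ell$, the law of $(i_{\ell,j})_j$ is invariant under permutations of $e_\ell$, and two given entries coincide with probability $1/n$. Therefore
\[
    \bbE\Big[\sum_{j \ne j'}\be_{i_{\ell,j}}\be_{i_{\ell,j'}}^\top \Bigm| e_\ell\Big] = \frac{n-1}{n}Q_{e_\ell} + \frac{r-1}{n}\diag(\ba_{e_\ell}), \qquad
    \bbE\Big[\sum_j\be_{i_{\ell,j}}\be_{i_{\ell,j}}^\top \Bigm| e_\ell\Big] = \diag(\ba_{e_\ell}).
\]
Summing over $\ell$ and using \eqref{eq:ER}, we obtain $\bbE[\sW\sW^\top \mid E] = PDP$ and
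\[
    \bbE[\sW\sK\sW^\top \mid E] = \frac{n-1}{n}\,\sigma\tX + \frac{r-1}{n}P(D - dI)P =: \sigma_0\widehat X.
\]
By Jensen's inequality, \eqref{eq:Phi} remains true with $\Phi(\widehat X, PDP/d_0)$ in place of $\Phi_0$. Thus w.h.p.
\[
    \pm\widehat X \preceq (1 + 3\eta)I + d_0^{-1}PDP.
\]
We can now remove the conditioning on $m$. By \eqref{eq:degrees}, w.h.p. $\|D\| = O(d)$ and $\frac rn\|D - dI\| = o(\sigma)$. So $\|\widehat X\| = O(1)$ and $\|\widehat X - \tX\| = o(1)$. Since $d_0/d \convp 1$ and $\eta$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Hypergraphs of logarithmic degree}
In this subsection $b < \infty$. Then $r \ll d = O(\log n)$ and $c = 0$. W.h.p. all degrees are at most $\log^2 n$, so $\|A\| = n^{o(1)}$. By \eqref{eq:ER},
\[
    (\sigma\tX - A)\bx = -(\bu^\top\bx)PA\bu - (\bu^\top A\bx)\bu + Np\,P\bx.
\]
Multiplication by $A$ enlarges the support of a vector by a factor of at most $n^{o(1)}$. So, for each fixed $\gamma \in (0,1]$, w.h.p.
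\begin{equation}\label{eq:sparsevec}
    \|(\sigma\tX - A)\bx\| \le n^{-\gamma/3}\|\bx\| \quad \text{for all $\bx$ with at most $n^{1-\gamma}$ non-zero entries}.
\end{equation}

\begin{lemma}\label{lem:maxdeg}
If $\alpha > \alpha_b$, then w.h.p. all degrees are below $\alpha d$. If $1 < \alpha < \alpha_b$, then the number of vertices of degree at least $\alpha d$ tends to infinity in probability.
\end{lemma}

\begin{proof}
The first claim follows from the Chernoff bound $\bbP(\deg(i) \ge \alpha d) \le e^{-d\varphi(\alpha)}$. For the second, fix a set of $\lfloor n/\log^2 n\rfloor$ vertices. For each of them, count the hyperedges that contain it and no other vertex of the set. These counts are independent binomials with mean $(1 - o(1))d$. By Stirling's formula, each is at least $\alpha d$ with probability $n^{-b\varphi(\alpha) + o(1)}$, and $b\varphi(\alpha) < 1$.
\end{proof}

Now let $0 < b < \infty$. Fix $\delta \in (0,1)$, and put
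\[
    \cV = \{i : |\deg(i) - d| > \delta d\}, \qquad \cT = [n] \setminus \cV.
\]
The \emph{incidence graph} joins each hyperedge to its vertices. A \emph{hyperforest} is a hypergraph whose incidence graph has no cycle. Two vertices are at distance one if some hyperedge contains both.

\begin{lemma}\label{lem:local}
Fix $R \ge 1$. There are constants $\gamma, K > 0$ such that w.h.p. $|\cV| \le n^{1-\gamma}$ and every ball of radius $R$ has the following properties.
\begin{enumerate}
\item[(i)] The hyperedges meeting the ball form a hyperforest after at most one of them is deleted.
\item[(ii)] The ball contains fewer than $K$ vertices of $\cV$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound on $|\cV|$ follows from $\bbE|\cV| \le 2ne^{-\delta^2d/3}$. The expected number of hyperedges containing $j$ given vertices is at most $d(r/n)^{j-1}$. Consider a fixed connected bipartite graph with $s$ hyperedge nodes, $v$ vertex nodes and $f = s + v - 1 + \chi$ edges. Its expected number of copies in the incidence graph is at most
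\begin{equation}\label{eq:copies}
    n^vd^s(r/n)^{f-s} = n^{1-\chi+o(1)}.
\end{equation}
If (i) fails, then a breadth-first search tree and two further edges yield a connected subgraph with $O(R)$ edges and $\chi = 2$. By \eqref{eq:copies}, w.h.p. there is no such subgraph. In particular, any two vertices then lie in at most two common hyperedges.

If (ii) fails, the incidence graph contains a tree with at most $2KR$ edges that passes through $K$ marked vertices of $\cV$. Fix a possible copy of this tree. For each marked vertex, count the hyperedges outside the tree that contain it and no other marked vertex. These counts are independent binomials with mean $(1 - o(1))d$, and are independent of the presence of the tree. When (i) holds, they differ from the degrees by $O(KR)$. The probability that all $K$ counts deviate from their means by $\delta d/2$ is at most $(2e^{-\delta^2d/12})^K$. This is below $n^{-2}$ if $K$ is large. A union bound using \eqref{eq:copies} finishes the proof.
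\end{proof}

Let $m_j = \int x^j\,d\nu_{\semi,1}$, which is the number of Dyck paths of length $j$. Subscripts $\cV$ and $\cT$ will denote blocks of a matrix.

\begin{lemma}\label{lem:blocks}
W.h.p. $\|\tX_{\cT\cT}\| \le 2 + 2\delta$ and $\|\tX_{\cV\cV}\| \le \delta$. For each fixed $j \ge 0$, w.h.p.
\[
    \big\|\tX_{\cV\cT}(\tX_{\cT\cT})^j\tX_{\cT\cV} - m_jd^{-1}D_{\cV\cV}\big\| \le C_j\delta,
\]
where $C_j$ depends only on $j$ and $b$.
\end{lemma}

\begin{proof}
Work on the events of Lemmas~\ref{lem:maxdeg} and \ref{lem:local}, with $R = j + 3$. If $\bx$ is a unit vector supported on $\cT$, then $(P\bx)_i^2 \le 1/n$ for $i \in \cV$. So $\bx^\top PDP\bx/d \le 1 + \delta + O(n^{-\gamma})$, and Proposition~\ref{prop:quad} gives the first claim.

In the other two claims we may replace $\tX$ by $A/\sigma$, one factor at a time, using \eqref{eq:sparsevec} with exponent $\gamma/2$. The resulting symmetric $\cV \times \cV$ matrices have at most $K$ non-zero entries in each row. So it suffices to estimate their entries, uniformly, up to $o(1)$ off the diagonal and up to $O(\delta)$ on it. The entries of $A/\sigma$ are at most $2/\sigma \to 0$, which proves the second claim.

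For the third, fix $i \in \cV$. Row $i$ depends only on the hyperedges meeting the ball of radius $R$ around $i$. Delete at most one of them to obtain a hyperforest, and root each component, with $i$ as one of the roots. Every remaining hyperedge now consists of a parent and $r-1$ children. Let $F$ be the ordinary forest joining parents to children. Passing to $F$ removes the clique of the deleted hyperedge and a disjoint union of cliques of siblings. This changes the adjacency matrix by at most $2r = o(\sigma)$ in norm. The forest $F$ has maximal degree $O(\sigma^2)$, so its adjacency matrix has norm $O(\sigma)$. Up to an error $o(1)$, the $(i,i')$ entry is therefore $\sigma^{-j-2}$ times the number of walks in $F$ of length $j+2$ from $i$ to $i'$ whose interior vertices lie in $\cT$.

Suppose that $i' \ne i$ has depth $t \ge 1$. Such a walk has $(j+2+t)/2$ downward steps, of which $t$ are determined by $i'$. So there are $O(\sigma^{j+2-t}) = o(\sigma^{j+2})$ walks. If $i' = i$, the walk cannot return to $i$ early, so there are $m_j$ possible sequences of depths. The first step has $(\deg(i)/d + o(1))\sigma^2$ choices. Each of the other $j/2$ downward steps leaves a vertex of $\cT$, and has between $(1 - \delta - o(1))\sigma^2$ and $(1 + \delta + o(1))\sigma^2$ choices. This proves the third claim.
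\end{proof}

\subsection{Proof of Theorem~\ref{thm:edge}}
For $z > 2$, let
\[
    s(z) = \int\frac{d\nu_{\semi,1}(x)}{z - x} = \frac{z - \sqrt{z^2-4}}{2}.
\]
The function $z/s(z) = 1 + s(z)^{-2}$ increases from $2$ to $\infty$. Hence, for $z > 2$,
\begin{equation}\label{eq:Lambda}
    z - \alpha s(z) \ \text{ has the same sign as } \ z - \Lambda(\alpha).
\end{equation}

\begin{proposition}\label{prop:projected}
If $b > 0$, then $\lambda_k(\tX) \convp \Lambda_*$ and $\lambda_{n+1-k}(\tX) \convp -\Lambda_*$ for each fixed $k \ge 1$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:main}, $\lambda_k(\tX)$ and $-\lambda_{n+1-k}(\tX)$ are at least $2(1-c) - o_P(1)$. When $b = \infty$, it therefore suffices to show that $\|\tX\| \le 2(1-c) + o_P(1)$. Passing to subsequences, we may assume that one of the following four cases holds.

\emph{Case 1: $d > r\log^5 n$.} Apply Lemma~\ref{lem:BvH} to $\tX$, with $t = 2\log n$. By \eqref{eq:norms} and \eqref{eq:second}, we may take $\varsigma = 1$ and $R = \sqrt{r/d} \le \log^{-5/2}n$. The parameter $\varsigma_*$ depends only on the covariances, and Lemma~\ref{lem:gauss} gives $\varsigma_*^2 \le 8/n$. The error bound tends to $0$, so $\|\tX\| \convp 2(1-c)$ by \eqref{eq:gauss}.

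\emph{Case 2: $d \le r\log^5 n$, $b = \infty$ and $c = 0$.} By \eqref{eq:degrees}, $\|D\|/d \convp 1$. Proposition~\ref{prop:quad} gives $\|\tX\| \le 2 + o_P(1)$.

\emph{Case 3: $d \le r\log^5 n$ and $c > 0$.} Use the coupling of Section~\ref{sec:coupling}. W.h.p. $|r_\ell - r| \le n^{2/3}$ for all $\ell$. Let $\bx_\ell = P(\ba_\ell - \ba_\ell')\ind(|r_\ell - r| \le n^{2/3})$. By symmetry and \eqref{eq:coupling}, $\bbE\bx_\ell\bx_\ell^\top$ is a multiple of $P$ with trace at most $\sqrt r$. Lemma~\ref{lem:matrix}(ii) gives
\[
    \bbE\Big\|\sum_\ell\bx_\ell\bx_\ell^\top\Big\| = O(m/\sqrt n + n^{2/3}\log n) = o(n).
\]
Thus $\|P(\Psi - \Psi')\| = o_P(\sqrt n)$. Combining this with Lemma~\ref{lem:MP}(ii) for $\Psi'$, we get, uniformly over unit vectors $\bx \perp \bu$,
\[
    \Big|\frac{\|\Psi^\top\bx\|}{\sqrt{q(1-q)}} - \sqrt m\Big| \le (1 + o_P(1))\sqrt n.
\]
Since $m/n \to \infty$, it follows that
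\[
    \big|\|\Psi^\top\bx\|^2 - q(1-q)m\big| \le (2 + o_P(1))q(1-q)\sqrt{mn}.
\]
Now $\sigma\bx^\top X\bx = \|\Psi^\top\bx\|^2 - (d - Np) - \bx^\top(D - dI)\bx$, and $\sigma \sim q\sqrt{mn}$. The last term is $o_P(\sigma)$ by \eqref{eq:degrees}. Also $d - Np = \frac{n}{n-1}q(1-q)Mp$, which differs from $q(1-q)m$ by $O_P(\sqrt m + m/n) = o_P(\sigma)$. Hence $\|\tX\| \le 2(1-c) + o_P(1)$.

\emph{Case 4: $b < \infty$.} By Proposition~\ref{prop:quad} and Lemma~\ref{lem:maxdeg}, w.h.p. $\|\tX\| \le \alpha_b + 2$. Fix $z > 2$ and $\eta > 0$. Choose a polynomial that is within $\eta$ of $(z-x)^{-1}$ on $\{|x| \le 1 + z/2\}$. Then choose $\delta$ small in terms of $z$, $\eta$ and this polynomial. By Lemma~\ref{lem:blocks}, w.h.p. $zI - \tX_{\cT\cT}$ is positive definite, and its Schur complement
\[
    \Sigma = zI - \tX_{\cV\cV} - \tX_{\cV\cT}(zI - \tX_{\cT\cT})^{-1}\tX_{\cT\cV}
\]
satisfies
\[
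    \big\|\Sigma - \big(zI - s(z)d^{-1}D_{\cV\cV}\big)\big\| \le C\eta,
\]
where $C$ depends only on $b$. The number of eigenvalues of $\tX$ above $z$ equals the number of negative eigenvalues of $\Sigma$. Take $\eta$ small and use \eqref{eq:Lambda} and Lemma~\ref{lem:maxdeg}. If $z > \Lambda(\alpha_b)$, this number is zero w.h.p. If $2 < z < \Lambda(\alpha_b)$, it tends to infinity in probability. Since $m_j = 0$ for odd $j$, the same argument applies to $-\tX$.
\end{proof}

It remains to restore the direction $\bu$. With $\bw = PX\bu$ and $\xi = \bu^\top X\bu$,
\begin{equation}\label{eq:decomp}
    X = \tX + \bu\bw^\top + \bw\bu^\top + \xi\bu\bu^\top.
\end{equation}
Explicitly,
\[
    \xi = \frac{\sqrt{r(r-1)(n-1)}}{n}\cdot\frac{1}{\sqrt M}\sum_eY_e, \qquad \bw = \frac{r-1}{n\sqrt N}\sum_eY_e\bb_e.
\]
By \eqref{eq:b}, $\bbE\|\bw\|^2 = (r-1)(1-q)(n-1)/n$. The matrix $\sum_e\bb_e\bb_e^\top$ is a multiple of $P$, and $\bbE Y_e^4 \le 1/p$. The formula for the variance of a quadratic form then gives
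\[
    \frac{\Var(\|\bw\|^2)}{(\bbE\|\bw\|^2)^2} \le \frac{2}{n-1} + \frac{1}{Mp} \to 0.
\]
Together with the central limit theorem for the binomial law, this shows that
\begin{equation}\label{eq:xiw}
    \xi/\sqrt r \convd \sqrt c\,\zeta, \qquad \|\bw\|^2/(r-1) \convp 1 - c.
\end{equation}

\begin{lemma}\label{lem:spike}
If $r$ is fixed, then $\bw^\top\tX^j\bw \convp (r-1)m_j$ for every $j \ge 0$.
\end{lemma}

\begin{proof}
For Gaussian weights we use Lemma~\ref{lem:gauss}, where the diagonal is negligible in operator norm. We have $PH\bu = \sqrt{n(\gamma_n - \rho_n)}\,P\bV + \theta_nPZ\bu$. This vector is independent of $PZP$. It is centred Gaussian with covariance $(n(\gamma_n - \rho_n) + \theta_n^2)P = (r - 1 + o(1))P$. So the claim for Gaussian weights follows from \eqref{eq:gauss} and Wigner's theorem.

Expanding $P = I - \bu\bu^\top$ expresses $\bw^\top\tX^j\bw$ as a fixed polynomial in the quantities
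\[
    \bu^\top X^t\bu = n^{-1}(nN)^{-t/2}\sum_{e_1, \ldots, e_t}Y_{e_1}\cdots Y_{e_t}\,\bone^\top Q_{e_1}\cdots Q_{e_t}\bone.
\]
We show that these have the same bounded means, up to $o(1)$, in the two models, and vanishing variances. The last factor is bounded, and is zero unless $e_1, \ldots, e_t$ form a connected hypergraph. Let $N_1 = \binom{n-1}{r-1}$, which is of order $nN$. There are $O(nN_1^s)$ connected sequences with $s$ distinct members. In either model, the expected product of the weights is $O(p^{s-t/2})$, and it vanishes unless each member occurs at least twice. So these sequences contribute $O(d^{s-t/2})$, and only $s \le t/2$ matters. The terms with $s = t/2$ agree in the two models, and the others tend to $0$.

A pair of sequences contributes to the variance only if they share a hyperedge and each hyperedge occurs at least twice in total. Their union is then connected. The same count, now with prefactor $n^{-2}$, shows that the variance is $O(1/n)$.
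\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Suppose first that $b = 0$. We have $\|A\be_i\|^2 \ge (r-1)\deg(i)$. By \eqref{eq:sparsevec} and Lemma~\ref{lem:maxdeg}, $\|X\| \ge \max_i\|\tX\be_i\| \convp \infty$. From now on let $b > 0$.

Part (i) follows from Proposition~\ref{prop:projected} and Cauchy's interlacing theorem, applied to the compression of $X$ to $\bu^\perp$.

For (ii), interlacing gives $\lambda_1(X) \ge \Lambda(\alpha_b) - o_P(1)$. Fix $z > \Lambda(\alpha_b)$. By Proposition~\ref{prop:projected}, w.h.p. $\|\tX\|$ is bounded away from $z$ from below. Taking a Schur complement, $\lambda_1(X) > z$ if and only if
\[
    z - \xi - \bw^\top(zI - \tX)^{-1}\bw < 0.
\]
Expand the resolvent in powers of $\tX$, and use \eqref{eq:xiw} and Lemma~\ref{lem:spike}. The left side converges in probability to $z - (r-1)s(z)$. By \eqref{eq:Lambda}, $\lambda_1(X) \convp \max\{\Lambda(\alpha_b), \Lambda(r-1)\}$. The same argument applies to $-X$.

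For (iii), the non-zero eigenvalues of $X - \tX$ are $\xi/2 \pm \sqrt{\xi^2/4 + \|\bw\|^2}$, by \eqref{eq:decomp}. Since $\|\tX\| = O_P(1)$, the claim follows from \eqref{eq:xiw} and Weyl's inequality.

For (iv), note that $A + NpI = \sigma X + nNp\,\bu\bu^\top$. Put $\omega = \xi + nNp/\sigma$. Since $nNp/\sigma \ge \sigma \gg r$, \eqref{eq:xiw} shows that $\omega > 0$ w.h.p. and $\|\bw\|^2/\omega \convp 0$. By \eqref{eq:decomp},
\[
    \frac{A + NpI}{\sigma} = \tX - \frac{\bw\bw^\top}{\omega} + \omega\Big(\bu + \frac{\bw}{\omega}\Big)\Big(\bu + \frac{\bw}{\omega}\Big)^\top.
\]
Up to $o_P(1)$ in norm, this is a positive rank-one perturbation of $\tX$. Its second eigenvalue thus lies between $\lambda_2(\tX)$ and $\lambda_1(\tX)$, and its smallest between $\lambda_n(\tX)$ and $\lambda_{n-1}(\tX)$, up to $o_P(1)$. Proposition~\ref{prop:projected} completes the proof.
\end{proof}

\begin{thebibliography}{BEKYY14}

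\bibitem[ABB26]{ABB26}
L.~Avena, E.~Bisi and E.~Bordiga.
Semicircle laws with combined variance for non-uniform Erd\H{o}s--R\'enyi hypergraphs.
arXiv:2604.01877, 2026.

\bibitem[ADK21]{ADK21}
J.~Alt, R.~Ducatez and A.~Knowles.
Extremal eigenvalues of critical Erd\H{o}s--R\'enyi graphs.
\emph{Ann. Probab.}, 49:1347--1401, 2021.

\bibitem[AP25]{AP25}
K.~Adhikari and S.~Parui.
Spectrum and local weak convergence of sparse random uniform hypergraphs.
arXiv:2509.05102, 2025.

\bibitem[BBK20]{BBK20}
F.~Benaych-Georges, C.~Bordenave and A.~Knowles.
Spectral radii of sparse random matrices.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56:2141--2161, 2020.

\bibitem[BEKYY14]{BEKYY14}
A.~Bloemendal, L.~Erd\H{o}s, A.~Knowles, H.-T.~Yau and J.~Yin.
Isotropic local laws for sample covariance and generalized Wigner matrices.
\emph{Electron. J. Probab.}, 19, no.~33, 2014.

\bibitem[BI26]{BI26}
R.~Bonnin and A.~Imbert.
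Spectral aspects of random heavy-tailed tensors.
arXiv:2607.24695, 2026.

\bibitem[BS10]{BS10}
Z.~Bai and J.~W.~Silverstein.
\emph{Spectral analysis of large dimensional random matrices}.
Springer, second edition, 2010.

\bibitem[BvH24]{BvH24}
T.~Brailovskaya and R.~van Handel.
Universality and sharp matrix concentration inequalities.
\emph{Geom. Funct. Anal.}, 34:1734--1838, 2024.

\bibitem[Cha05]{Cha05}
S.~Chatterjee.
A simple invariance theorem.
arXiv:math/0508213, 2005.

\bibitem[Chi21]{Chi21}
C.~W.~Chin.
Necessary and sufficient conditions for convergence to the semicircle distribution.
arXiv:2105.09519, 2021.

\bibitem[DWZ21]{DWZ21}
I.~Dumitriu, H.~Wang and Y.~Zhu.
Partial recovery and weak consistency in the non-uniform hypergraph stochastic block model.
arXiv:2112.11671, 2021.

\bibitem[DZ21]{DZ21}
I.~Dumitriu and Y.~Zhu.
Spectra of random regular hypergraphs.
\emph{Electron. J. Combin.}, 28(3):P3.36, 2021.

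\bibitem[Fre75]{Fre75}
D.~A.~Freedman.
On tail probabilities for martingales.
\emph{Ann. Probab.}, 3:100--118, 1975.

\bibitem[Hoe63]{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem[JX08]{JX08}
M.~Junge and Q.~Xu.
Noncommutative Burkholder/Rosenthal inequalities II: applications.
\emph{Israel J. Math.}, 167:227--282, 2008.

\bibitem[LP12]{LP12}
L.~Lu and X.~Peng.
Loose Laplacian spectra of random hypergraphs.
\emph{Random Structures Algorithms}, 41:521--545, 2012.

\bibitem[MPT24]{MPT24}
S.~S.~Mukherjee, D.~Pal and H.~Talukdar.
Spectra of adjacency and Laplacian matrices of Erd\H{o}s-R\'enyi hypergraphs.
arXiv:2409.03756, 2024.

\bibitem[SZ22]{SZ22}
L.~Stephan and Y.~Zhu.
Sparse random hypergraphs: non-backtracking spectra and community detection.
arXiv:2203.07346, 2022.

\bibitem[Tro15]{Tro15}
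J.~A.~Tropp.
An introduction to matrix concentration inequalities.
\emph{Found. Trends Mach. Learn.}, 8:1--230, 2015.

\bibitem[Tro26]{Tro26}
J.~A.~Tropp.
Comparison theorems for the extreme eigenvalues of a random symmetric matrix.
arXiv:2603.04365, 2026.

\bibitem[TY21]{TY21}
K.~Tikhomirov and P.~Youssef.
Outliers in spectrum of sparse Wigner matrices.
\emph{Random Structures Algorithms}, 58:517--605, 2021.

\end{thebibliography}

\appendix
\section{Auxiliary results}\label{sec:aux}
This appendix states the known results used in the proofs.

\begin{lemma}[Weyl, Lidskii, Hoffman-Wielandt and rank inequalities]\label{lem:pert}
Let $S$ and $S'$ be symmetric $n \times n$ matrices. The $\ell^\infty$, $\ell^1$ and $\ell^2$ norms of the vector $(\lambda_i(S) - \lambda_i(S'))_i$ are at most $\|S - S'\|$, $\|S - S'\|_*$ and $\|S - S'\|_F$, respectively. The Kolmogorov distance between $\mu_S$ and $\mu_{S'}$ is at most $\rank(S - S')/n$. The same bounds hold for the singular values of rectangular matrices with $n$ rows.
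\end{lemma}

\begin{lemma}[Freedman's inequality \cite{Fre75}]\label{lem:freedman}
Suppose that a martingale $(F_j)_{j \le M}$ has increments bounded by $a$, and that their conditional variances add up to at most $V$. Then, for $t > 0$,
\[
    \bbP(|F_M - F_0| \ge t) \le 2\exp\Big(-\frac{V}{a^2}\,\varphi\Big(1 + \frac{at}{V}\Big)\Big) \le 2\exp\Big(-\frac{t}{2a}\log\Big(1 + \frac{at}{V}\Big)\Big).
\]
\end{lemma}

\begin{lemma}[Matrix Rosenthal and Chernoff inequalities]\label{lem:matrix}
Let $S_\ell$ be finitely many independent symmetric $n \times n$ random matrices.
\begin{enumerate}
\item[(i)] \cite[Theorem~2.1]{JX08} If $\bbE S_\ell = 0$, then for a universal constant $C$,
\[
    \bbE\tr\Big(\sum_\ell S_\ell\Big)^6 \le C\Big(\Big\|\sum_\ell\bbE S_\ell^2\Big\|^3 + \sum_\ell\bbE\tr S_\ell^6\Big).
\]
\item[(ii)] \cite[Theorem~5.1.1]{Tro15} If $0 \preceq S_\ell \preceq LI$, then $\bbE\|\sum_\ell S_\ell\| \le 2\|\sum_\ell\bbE S_\ell\| + L\log n$.
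\end{enumerate}
\end{lemma}

\begin{lemma}[{\cite[Theorem~2.6]{BvH24}}]\label{lem:BvH}
Let $S = \sum_\ell S_\ell$ be a sum of independent centred symmetric $n \times n$ random matrices. Suppose that $\|S_\ell\| \le R$, $\|\bbE S^2\| \le \varsigma^2$, and $\bbE(\bx^\top S\bx')^2 \le \varsigma_*^2$ for all unit vectors $\bx, \bx'$. Let $G$ be a centred Gaussian matrix with the same covariances as $S$. For $t \ge 0$, with probability at least $1 - ne^{-t}$, the Hausdorff distance between the spectra of $S$ and $G$ is at most
\[
    C\big(\varsigma_*t^{1/2} + R^{1/3}\varsigma^{2/3}t^{2/3} + Rt\big),
\]
where $C$ is a universal constant.
\end{lemma}

\begin{lemma}[Sample covariance matrices]\label{lem:MP}
Let $S$ be an $n \times m$ matrix with i.i.d. entries of mean $0$ and variance $1$, whose law may depend on $n$.
\begin{enumerate}
\item[(i)] \cite[Theorem~3.10]{BS10} If $m/n \to y \in (0,\infty)$ and the entries are bounded by $o(\sqrt n)$, then the ESD of $SS^\top/n$ converges weakly in probability to $\pi_y$.
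\item[(ii)] \cite[Theorem~2.10]{BEKYY14} If $2n \le m \le n^2$ and the entries are uniformly bounded, then all eigenvalues of $SS^\top$ lie within $o_P(\sqrt{mn})$ of the interval $[(\sqrt m - \sqrt n)^2, (\sqrt m + \sqrt n)^2]$.
\end{enumerate}
\end{lemma}

\end{document}
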